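\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\title{\bf A Goldberg-Seymour Theorem for Degree-Constrained Edge-Colorings of Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a multigraph $G=(V,E)$ and nonnegative integral functions $g\le f$ on $V$, the $(g,f)$-coloring problem asks for a partition of $E$ into $k$ classes, each having degree between $g(v)$ and $f(v)$ at every vertex $v$. For $g\equiv 0$ and $f\equiv 1$, the Goldberg-Seymour theorem, proved by Chen, Jing, and Zang, says that this problem is solvable whenever its linear programming relaxation is, provided that no vertex has degree $k$. Building on that theorem, we prove the same conclusion for all $g$ and $f$, provided that no vertex $v$ has degree $k$ times an odd member of $\{g(v),f(v)\}$. We also characterize solvability by a cut condition. The proviso cannot be dropped for any odd value of the bounds. As consequences we obtain, first, a strengthened form of the 1988 conjecture of Nakano, Nishizeki, and Saito on $f$-colorings; second, the conjecture of Aboulker, Aubian, and Huang on defective edge-colorings; third, Gupta's 1978 co-density conjecture; and fourth, a characterization of equitable $k$-colorability for multigraphs in which no degree is an odd multiple of $k$.
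\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a multigraph (always finite and loopless), let $g\le f$ be nonnegative integral functions on $V$, and let $k$ be a positive integer. A {\em $(g,f)$-factor} of $G$ is a set of edges whose degree at each vertex $v$ lies between $g(v)$ and $f(v)$. A {\em $(g,f)$-coloring} with $k$ colors is a partition of $E$ into $k$ such factors, some of which may be empty. Proper edge-coloring is the case $g\equiv0$, $f\equiv1$. Other choices give $f$-colorings, packings of edge covers, and equitable colorings.

We write $d(v)$ for the degree of $v$. For $U\subseteq V$, let $E(U)$ and $\partial(U)$ consist of the edges having two ends and exactly one end in $U$, respectively, and put $h(U)=\sum_{v\in U}h(v)$ for any function $h$ on $V$. Throughout, a maximum over the empty set is $0$ and a minimum over the empty set is $\infty$. The chromatic index $\chi'(G)$ is bounded below by the maximum degree $\Delta(G)$ and by the density
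\[\Gamma(G)=\max\left\{\frac{2|E(U)|}{|U|-1}:\ U\subseteq V,\ |U|\ge3 \mbox{ and odd}\right\}.\]
Chen, Jing, and Zang \cite{CJZ} proved the following conjecture of Goldberg \cite{Go} and Seymour \cite{Se}. Algorithmic proofs were later given by Jing \cite{J} and by Chen, Hao, Yu, and Zang \cite{CHYZ}.

\begin{theorem}[Chen, Jing, and Zang]\label{GS}
For every multigraph $G$, we have $\chi'(G)\le\max\{\Delta(G)+1,\lceil\Gamma(G)\rceil\}$.
\end{theorem}

Counterparts of this theorem have been conjectured for other degree constraints. For a positive integral function $f$, let $\chi'_f(G)$ be the least number of colors in a $(0,f)$-coloring of $G$. Its natural lower bounds are
\[\Delta_f(G)=\max_{v\in V}\left\lceil\frac{d(v)}{f(v)}\right\rceil
\quad\mbox{and}\quad
\Gamma_f(G)=\max\left\{\frac{2|E(U)|}{f(U)-1}:\ U\subseteq V,\ f(U)\ge3\mbox{ and odd}\right\}.\]
In 1988 Nakano, Nishizeki, and Saito \cite{NNS} proposed the following strengthening of the Goldberg-Seymour conjecture.

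\begin{conjecture}\label{cNNS}
For all $G$ and $f$, we have $\chi'_f(G)\le\max\{\Delta_f(G)+1,\lceil\Gamma_f(G)\rceil\}$.
\end{conjecture}

They proved it with $\lfloor(9\Delta_f(G)+6)/8\rfloor$ in place of $\Delta_f(G)+1$. Hakimi and Kariv \cite{HK} had shown that $\chi'_f(G)=\Delta_f(G)$ if $G$ is bipartite or all values of $f$ are even. Further work on this conjecture can be found in Stiebitz et al.\ \cite{SSTF} and Hao \cite{Hao}. For constant $f$, a case known as defective edge-coloring, Aboulker, Aubian, and Huang \cite{AAH} predicted a sharper bound.

\begin{conjecture}\label{cAAH}
If $f\equiv t$, then $\chi'_f(G)\le\max\{\lceil(\Delta(G)+1)/t\rceil,\lceil\Gamma_f(G)\rceil\}$.
\end{conjecture}

Recently Chen and Fiujlaali \cite{CF} verified this under a lower bound on the odd girth.

On the covering side, the {\em cover index} $\xi(G)$ is the largest number of pairwise disjoint edge covers of $G$. It is bounded above by the minimum degree $\delta(G)$ and by the {\em co-density}
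\[\Phi(G)=\min\left\{\frac{2(|E(U)|+|\partial(U)|)}{|U|+1}:\ U\subseteq V,\ |U|\ge3\mbox{ and odd}\right\}.\]
The following co-density conjecture was made by Gupta \cite{Gu} in 1978.

\begin{conjecture}\label{cGu}
For every multigraph $G$, we have $\xi(G)\ge\min\{\delta(G)-1,\lfloor\Phi(G)\rfloor\}$.
\end{conjecture}

Using Theorem \ref{GS}, Cao et al.\ \cite{CCDJZ} proved this when $\Phi(G)$ is not an integer, and obtained the bound $\min\{\delta(G)-2,\lfloor\Phi(G)\rfloor-1\}$ otherwise. Chen and Shan \cite{CS} settled further cases, including those in which the maximum multiplicity is at most $2$ or the conjectured bound is at most $6$.

In this paper we extend Theorem \ref{GS} to arbitrary $g$ and $f$, in a form that contains all three conjectures. Let $A$ be the matrix whose columns are the incidence vectors of the $(g,f)$-factors of $G$. The linear programming relaxation of our problem is the system
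\begin{equation}\label{LP}
A{\bm x}={\bm 1},\qquad {\bm 1}^T{\bm x}=k,\qquad {\bm x}\ge{\bm 0}.
\end{equation}
Call a vertex $v$ {\em odd-tight} if $d(v)=kb$ for some odd $b\in\{g(v),f(v)\}$.

\begin{theorem}\label{main}
Let $G=(V,E)$ be a multigraph, let $g\le f$ be nonnegative integral functions on $V$, and let $k$ be a positive integer. If no vertex is odd-tight, then the following statements are equivalent:
\begin{itemize}
\item[(i)] $G$ has a $(g,f)$-coloring with $k$ colors.
\item[(ii)] The system \eqref{LP} has a solution.
\item[(iii)] $kg(v)\le d(v)\le kf(v)$ for all $v\in V$, and
\begin{equation}\label{cut}
\sum_{v\in X}\big(kf(v)-d(v)\big)+\sum_{v\in Y}\big(d(v)-kg(v)\big)+|\partial(X\cup Y)|\ \ge\ k
\end{equation}
for all disjoint $X,Y\subseteq V$ with $f(X)+g(Y)$ odd.
\end{itemize}
\end{theorem}

For $g\equiv0$ and $f\equiv1$, the hypothesis together with (iii) says exactly that $\Delta(G)+1\le k$ and $\Gamma(G)\le k$. So Theorem \ref{GS} is this special case. For $g\equiv0$ and general $f$ we get more than Conjecture \ref{cNNS} asks for. Put $\Delta_f^+(G)=\Delta_f(G)+1$ if $d(v)=f(v)\Delta_f(G)$ for some vertex $v$ with $f(v)$ odd, and put $\Delta_f^+(G)=\Delta_f(G)$ otherwise.

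\begin{theorem}\label{tf}
For every multigraph $G$ and every positive integral function $f$ on its vertices, $\chi'_f(G)\le\max\{\Delta^+_f(G),\lceil\Gamma_f(G)\rceil\}$. In particular, Conjectures \ref{cNNS} and \ref{cAAH} are true.
\end{theorem}

\begin{theorem}\label{tGu}
For every multigraph $G$, we have $\xi(G)\ge\min\{\delta(G)-1,\lfloor\Phi(G)\rfloor\}$; that is, Conjecture \ref{cGu} is true.
\end{theorem}

An {\em equitable $k$-coloring} is a $(\lfloor d/k\rfloor,\lceil d/k\rceil)$-coloring with $k$ colors. Hilton and de Werra \cite{HW} proved that a simple graph has one if no degree is divisible by $k$. Zhang and Liu \cite{ZL} allowed the vertices of degree divisible by $k$ to induce a forest, again in simple graphs. Hasanvand \cite{Has} characterized existence in highly edge-connected multigraphs. The next theorem needs neither simplicity nor connectivity. In it, $\mu(v)$ is the largest multiplicity of an edge at $v$.

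\begin{theorem}\label{teq}
A multigraph in which no degree is an odd multiple of $k$ has an equitable $k$-coloring iff the inequalities \eqref{cut} hold for $g=\lfloor d/k\rfloor$ and $f=\lceil d/k\rceil$. In particular, a multigraph has such a coloring if $|d(v)-jk|\ge\mu(v)$ for all vertices $v$ and all integers $j\ge1$.
\end{theorem}

We add three comments on the scope of Theorem \ref{main}.

First, odd-tight vertices have to be excluded. For any fixed odd $b$, admitting vertices that are tight at the bound $b$ makes the theorem false and the problem $NP$-hard, already for $k=3$ (see Subsection 5.4). Tightness at even bounds is harmless.

Second, all our reductions take polynomial time. Combined with the algorithm of \cite{CHYZ}, they produce the colorings in Theorems \ref{main}--\ref{teq} efficiently.

Third, Theorem \ref{GS} is an ingredient of our proof, and it is the only deep result that the proof uses. We do not reprove it, nor do we lower its bound on $\chi'(G)$, which is tight. What we remove is its restriction to proper colorings.

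One natural way to apply Theorem \ref{GS} to these problems is to take a proper coloring with more than $k$ colors and then merge or redistribute color classes, as in \cite{AAH,CF,CS}. But changing the number of colors also changes the density condition. We instead keep $k$ colors throughout, and at first control only the parity of each color at each vertex. The parity problem is a packing problem for $T$-joins, and splitting off edges reduces it to Theorem \ref{GS} with no loss. The degrees are then corrected by exchanges along alternating trails.

Section 2 fixes the notation and develops the exchanges. Section 3 states our theorem on $T$-joins and derives Theorem \ref{main} from it. Section 4 proves the theorem on $T$-joins. Section 5 contains the proofs of Theorems \ref{tf}--\ref{teq} and justifies the first two comments above.

\section{Preliminaries}

\subsection{Terminology and Notation}

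Let $H$ be a multigraph. We write $d_H$ and $\partial_H$ when the multigraph needs to be specified, and $d_F(u)$ for the number of edges of a set $F$ incident to $u$. From now on a {\em $k$-coloring} of $H$ is an arbitrary mapping $\varphi$ from $E(H)$ to $[k]=\{1,\ldots,k\}$. It is {\em proper} if every color class is a matching.

A {\em half-edge} at $u$ is a pair $(e,u)$, where $u$ is an end of the edge $e$; it has the color of $e$. We call $H$ {\em signed} if each half-edge has a sign $+1$ or $-1$. The {\em signed degree} of $u$ is the sum of the signs of the half-edges at $u$. For a $k$-coloring $\varphi$ and a color $\alpha$, let $\varphi_\alpha(u)$ be the sum of the signs of the half-edges at $u$ colored $\alpha$. This number has the same parity as the number of edges at $u$ colored $\alpha$. If no signs are specified, then all signs are $+1$, and the two numbers are equal.

\subsection{Generalized Kempe Changes}

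Exchanges along alternating trails are a classical tool for improper colorings; see \cite{HK,HW}. We need a signed version that keeps track of parities.

Let $\varphi$ be a $k$-coloring of a signed multigraph $H$, let $\alpha\ne\beta$ be two colors, and put $D(u)=\varphi_\alpha(u)-\varphi_\beta(u)$. The {\em charge} of a half-edge colored $\alpha$ is its sign, and the charge of a half-edge colored $\beta$ is the negative of its sign. Thus $D(u)$ is the total charge at $u$. At each vertex $u$, form as many disjoint pairs of oppositely charged half-edges as possible. Exactly $|D(u)|$ charged half-edges at $u$ remain unpaired, and they all have the same charge. We call them {\em free}.

By following the pairs, we decompose the edges colored $\alpha$ or $\beta$ into closed trails without free half-edges, and trails that begin and end with free half-edges and contain no others. Call the trails of the second kind {\em links}. The {\em link graph} $L$ has vertex set $V(H)$ and one edge for each link, joining the two ends of that link. It may have loops, which count twice in degrees. Every free half-edge lies in exactly one link, so
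\begin{equation}\label{link}
d_L(u)=|\varphi_\alpha(u)-\varphi_\beta(u)|\quad\mbox{for all } u\in V(H).
\end{equation}
Finally, define $\|\varphi\|=\sum_{u\in V(H)}\sum_{\gamma\in[k]}\varphi_\gamma(u)^2$.

\begin{lemma}\label{exchange}
Let $Q\subseteq E(L)$, and let $\pi$ arise from $\varphi$ by interchanging $\alpha$ and $\beta$ on all links in $Q$. Then the following statements hold:
\begin{itemize}
\item[(i)] For every $u$, both $\pi_\alpha(u)$ and $\pi_\beta(u)$ lie in the closed interval with ends $\varphi_\alpha(u)$ and $\varphi_\beta(u)$.
\item[(ii)] For every $u$, we have $|\pi_\alpha(u)-\varphi_\alpha(u)|=|\pi_\beta(u)-\varphi_\beta(u)|=d_Q(u)$.
\item[(iii)] If $0<d_Q(v)<d_L(v)$ for some vertex $v$, then $\|\pi\|<\|\varphi\|$.
\end{itemize}
\end{lemma}

{\bf Proof.} Fix $u$. By symmetry, assume that $D(u)\ge0$. The interchange does not affect the sum $\varphi_\alpha(u)+\varphi_\beta(u)$, and it negates the charge of every half-edge on the links in $Q$. At $u$, these half-edges form some complete pairs, of total charge zero, together with $d_Q(u)$ free half-edges of charge $+1$. Hence
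\[\pi_\alpha(u)=\varphi_\alpha(u)-d_Q(u)\quad\mbox{and}\quad\pi_\beta(u)=\varphi_\beta(u)+d_Q(u).\]
This gives (ii), and also (i) because $0\le d_Q(u)\le d_L(u)=D(u)$. The same equalities yield
\[\|\varphi\|-\|\pi\|=2\sum_{u\in V(H)}d_Q(u)\big(d_L(u)-d_Q(u)\big),\]
and (iii) follows. \qed

\medskip
The next lemma is essentially the theorem of Hilton and de Werra on nearly equitable colorings (see \cite{HW}). We include a proof because we need property (i).

\begin{lemma}\label{smooth}
For every $k$-coloring $\varphi$ of a multigraph $G$, there is a $k$-coloring $\sigma$ of $G$ such that, for all vertices $v$ and all colors $\alpha,\beta$,
\begin{itemize}
\item[(i)] $\min_\gamma\varphi_\gamma(v)\le\sigma_\alpha(v)\le\max_\gamma\varphi_\gamma(v)$; and
\item[(ii)] $|\sigma_\alpha(v)-\sigma_\beta(v)|\le2$.
\end{itemize}
\end{lemma}

{\bf Proof.} The coloring $\varphi$ itself satisfies (i). Choose $\sigma$ satisfying (i) with $\|\sigma\|$ minimum. Suppose that (ii) fails for $v,\alpha,\beta$. By \eqref{link}, $v$ has degree at least $3$ in the link graph of $\sigma$ for $\alpha$ and $\beta$. Let $Q$ consist of one edge of this graph at $v$, so that $d_Q(v)\in\{1,2\}$. Lemma \ref{exchange}(i) and (iii) give a coloring $\pi$ that satisfies (i) and has $\|\pi\|<\|\sigma\|$, a contradiction. \qed

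\medskip
When all parities are correct, the discrepancy of $2$ can be removed altogether.

\begin{lemma}\label{exact}
Let $H$ be a signed multigraph, let $s\in V(H)$, and let $b$ be an integral function on $V(H)-\{s\}$ such that every $u\ne s$ has signed degree $kb(u)$. Suppose $H$ has a $k$-coloring $\varphi$ with
\begin{equation}\label{par}
\varphi_\alpha(u)\equiv b(u)\pmod 2\quad\mbox{for all }\alpha\in[k]\mbox{ and all }u\ne s.
\end{equation}
Then $H$ has a $k$-coloring $\varphi$ with $\varphi_\alpha(u)=b(u)$ for all $\alpha\in[k]$ and all $u\ne s$.
\end{lemma}

{\bf Proof.} Choose $\varphi$ satisfying \eqref{par} with $\|\varphi\|$ minimum. Suppose that, for some $v\ne s$, the numbers $\varphi_\gamma(v)$ are not all equal to $b(v)$. Their average is $b(v)$. So by \eqref{par} there are colors $\alpha$ and $\beta$ with $\varphi_\alpha(v)\ge b(v)+2$ and $\varphi_\beta(v)\le b(v)-2$.

Let $L$ be the link graph for $\alpha$ and $\beta$. By \eqref{link} and \eqref{par}, we have $d_L(v)\ge4$, and every vertex other than $s$ has even degree in $L$. Since the degree sum is even, $s$ has even degree too. Hence $L$ is an edge-disjoint union of cycles, where loops and pairs of parallel edges count as cycles. Let $Q$ be the edge set of one such cycle through $v$. Then $d_Q(u)\in\{0,2\}$ for all $u$, and $d_Q(v)=2<d_L(v)$. Lemma \ref{exchange}(ii) and (iii) give a coloring $\pi$ that satisfies \eqref{par} and has $\|\pi\|<\|\varphi\|$, a contradiction. \qed

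\subsection{Grafts}

Let $H$ be a multigraph and let $T\subseteq V(H)$ have even size. A {\em $T$-join} is a set $J\subseteq E(H)$ such that $d_J(u)$ is odd iff $u\in T$. A set $W\subseteq V(H)$ is {\em $T$-odd} if $|W\cap T|$ is odd; in this case its complement is also $T$-odd. We call $(H,T)$ a {\em $k$-graft} if
\begin{itemize}
\item[(G1)] $d_H(u)\equiv k\pmod2$ for all $u\in T$, and $d_H(u)$ is even for all $u\notin T$; and
\item[(G2)] $|\partial_H(W)|\ge k$ for every $T$-odd set $W$.
\end{itemize}
Since $|\partial_H(W)|\equiv\sum_{u\in W}d_H(u)\pmod 2$, condition (G1) alone implies that
\begin{equation}\label{cutpar}
|\partial_H(W)|\equiv k\pmod2\quad\mbox{for every $T$-odd set }W.
\end{equation}

\section{Reduction to $T$-Joins}

The edge set of a $k$-graft need not be a disjoint union of $k$ $T$-joins, as the Petersen graph shows when $k=3$ and $T$ is its vertex set. Our main technical result says that one vertex dominating $T$ rules out all such examples.

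\begin{theorem}\label{joins}
Let $(H,T)$ be a $k$-graft. If some vertex $s$ of $H$ is adjacent to every vertex in $T-\{s\}$, then $H$ has a $k$-coloring in which every color class is a $T$-join.
\end{theorem}

We postpone its proof to Section 4 and first deduce the main theorem. The device of recording degree slack by edges to an extra vertex is familiar from the work of Padberg and Rao \cite{PR}.

\medskip
{\bf Proof of Theorem \ref{main}.} If (i) holds, let $x_F$ be the number of colors whose class is the factor $F$. This gives a solution of \eqref{LP}, so (i) implies (ii).

Suppose ${\bm x}$ solves \eqref{LP}. Then $\sum_Fx_F=k$ and $\sum_Fx_Fd_F(v)=d(v)$, whence $kg(v)\le d(v)\le kf(v)$. Let $X$ and $Y$ be as in (iii), and let $U=X\cup Y$. For each $(g,f)$-factor $F$, the integer
\[q(F)=\sum_{v\in X}\big(f(v)-d_F(v)\big)+\sum_{v\in Y}\big(d_F(v)-g(v)\big)+|F\cap\partial(U)|\]
is nonnegative. It is odd, because $d_F(U)\equiv|F\cap\partial(U)|\pmod2$ and $f(X)+g(Y)$ is odd. So $q(F)\ge1$. The left-hand side of \eqref{cut} equals $\sum_Fx_Fq(F)$, and hence is at least $k$. Thus (ii) implies (iii).

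Now assume (iii). Let $V_0$, $V_1$, and $V_2$ consist of the vertices $v$ for which $f(v)-g(v)$ is $0$, is $1$, and is at least $2$, respectively. Choose $b(v)\in\{g(v),f(v)\}$ as follows:
\begin{itemize}
\item for $v\in V_0$, let $b(v)=g(v)=f(v)$;
\item for $v\in V_1$, let $b(v)$ be the even member of $\{g(v),f(v)\}$, and let $b'(v)$ be the odd member;
\item for $v\in V_2$, let $b(v)$ be a member of $\{g(v),f(v)\}$ nearest to $d(v)/k$.
\end{itemize}
Put $c(v)=|kb(v)-d(v)|$. Let $\varepsilon(v)=+1$ if $b(v)=f(v)$, and let $\varepsilon(v)=-1$ otherwise. The inequalities $kg\le d\le kf$ give

\medskip
(1) $d(v)+\varepsilon(v)c(v)=kb(v)$ for all $v\in V$. Moreover, $c(v)=0$ for $v\in V_0$, and $|kb'(v)-d(v)|=k-c(v)$ for $v\in V_1$.

\medskip
\noindent As no vertex is odd-tight, it follows that

\medskip
(2) $k-c(v)\ge1$ for all $v\in V_1$, and every $v\in V$ with $b(v)$ odd satisfies $v\in V_2$ and $c(v)\ge1$.

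\medskip
Construct a signed multigraph $H$ from $G$ by adding a vertex $s$ and the following further vertices and edges:
\begin{itemize}
\item for each $v\in V_2$, add $c(v)$ edges between $v$ and $s$;
\item for each $v\in V_1$, add a vertex $v^*$ with $b(v^*)=1$, add $c(v)$ edges between $v$ and $v^*$, and add $k-c(v)$ edges between $v^*$ and $s$.
\end{itemize}
In both cases we say that the added edges {\em belong to} $v$. Each added edge incident to a vertex $v\in V$ gets the sign $\varepsilon(v)$ at $v$. All other half-edges get the sign $+1$. By (1),

\medskip
(3) every vertex $u\ne s$ of $H$ has signed degree $kb(u)$.

\medskip
\noindent Let $T_0$ be the set of vertices $u\neq s$ of $H$ with $b(u)$ odd. Let $T=T_0$ if $|T_0|$ is even, and let $T=T_0\cup\{s\}$ otherwise. We claim that

\medskip
(4) $(H,T)$ is a $k$-graft, and $s$ is adjacent to every vertex in $T-\{s\}$.

\medskip
The adjacency follows from (2). By (3), we have $d_H(u)\equiv kb(u)\pmod2$ for all $u\ne s$. Summing these congruences gives $d_H(s)\equiv k|T_0|\pmod2$. So (G1) holds.

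To check (G2), let $W$ be $T$-odd. Passing to the complement if necessary, we may assume that $s\notin W$, so that $b(W)$ is odd. If $v^*\in W$ and $v\notin W$ for some $v\in V_1$, then all $k$ edges at $v^*$ lie in $\partial_H(W)$, and we are done. So assume that $v^*\in W$ always implies $v\in W$. Let $U=W\cap V$. For $v\in U$, set $a(v)=b'(v)$ if $v\in V_1$ and $v^*\in W$, and set $a(v)=b(v)$ otherwise. Then $a(U)\equiv b(W)\equiv1\pmod2$. The number of edges of $\partial_H(W)$ belonging to $v$ is $k-c(v)$ in the first case and $c(v)$ in the second. By (1), it equals $|ka(v)-d(v)|$ in both. Therefore
\[|\partial_H(W)|=\sum_{v\in U}|ka(v)-d(v)|+|\partial_G(U)|.\]
This is the left-hand side of \eqref{cut} for $X=\{v\in U:a(v)=f(v)\}$ and $Y=U-X$. Since $f(X)+g(Y)=a(U)$ is odd, we get $|\partial_H(W)|\ge k$. This proves (4).

By (4) and Theorem \ref{joins}, $H$ has a $k$-coloring satisfying \eqref{par}. By (3) and Lemma \ref{exact}, it has a $k$-coloring $\pi$ with $\pi_\alpha(u)=b(u)$ for all $\alpha$ and all $u\ne s$. Let $\varphi$ be the restriction of $\pi$ to $G$. For $v\in V$, let $j_\alpha(v)$ be the number of added edges incident to $v$ that have color $\alpha$. Then
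\[\varphi_\alpha(v)=b(v)-\varepsilon(v)j_\alpha(v).\]
If $v\in V_0$, then $j_\alpha(v)=0$. If $v\in V_1$, then $j_\alpha(v)\le\pi_\alpha(v^*)=1$. Hence, for every color $\alpha$,

\medskip
(5) $g(v)\le\varphi_\alpha(v)\le f(v)$ for all $v\in V_0\cup V_1$. For $v\in V_2$, we have $\varphi_\alpha(v)\le f(v)$ if $b(v)=f(v)$, and $\varphi_\alpha(v)\ge g(v)$ if $b(v)=g(v)$.

\medskip
Let $\sigma$ be the coloring of $G$ obtained from $\varphi$ by Lemma \ref{smooth}. By Lemma \ref{smooth}(i), statement (5) also holds for $\sigma$. It remains to verify the other bound at each $v\in V_2$.

{\bf Case 1.} $b(v)=f(v)$. By the choice of $b(v)$, we have $d(v)/k\ge(f(v)+g(v))/2\ge g(v)+1$. Suppose $\sigma_\alpha(v)\le g(v)-1$ for some $\alpha$. By Lemma \ref{smooth}(ii), every color then appears at most $g(v)+1$ times at $v$. As $\alpha$ appears fewer times than that, $d(v)<k(g(v)+1)$, a contradiction.

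{\bf Case 2.} $b(v)=g(v)$. Now $d(v)/k\le(f(v)+g(v))/2\le f(v)-1$. Suppose $\sigma_\alpha(v)\ge f(v)+1$ for some $\alpha$. Then every color appears at least $f(v)-1$ times at $v$, so $d(v)>k(f(v)-1)$, again a contradiction.

Hence $\sigma$ is a $(g,f)$-coloring of $G$, and (i) holds. \qed

\section{Packing $T$-Joins}

Let $e$ and $e'$ be distinct edges at a vertex $z$, with other ends $x$ and $y$. To {\em split off} $e$ and $e'$ is to delete them and, if $x\ne y$, to add a new edge between $x$ and $y$. This operation preserves the parity of every degree, increases no degree, and reduces the number of edges.

The lemma below is of a known type. It is the analogue for $T$-odd sets of the splitting theorems of Lov\'asz \cite{L} and Mader \cite{M}, and a version for odd cuts is due to Zhang \cite{Z}. We give the standard uncrossing proof for completeness.

\begin{lemma}\label{split}
Let $(H,T)$ be a $k$-graft and let $z\notin T$ be a non-isolated vertex. Then some two edges at $z$ can be split off so that the resulting multigraph, with the same set $T$, is a $k$-graft.
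\end{lemma}

{\bf Proof.} Every splitting preserves (G1). By taking complements, it suffices to preserve (G2) for the $T$-odd sets $W$ with $z\notin W$. Call such a set {\em tight} if $|\partial(W)|=k$. Splitting off edges from $z$ to $x$ and $y$ decreases $|\partial(W)|$ by $2$ if $x,y\in W$, and leaves it unchanged otherwise. By \eqref{cutpar}, a set of this kind that is not tight has $|\partial(W)|\ge k+2$. So we only need two edges at $z$ whose other ends do not lie in a common tight set.

Fix an edge $e$ between $z$ and some vertex $x$. As $d(z)$ is even, there is another edge at $z$, and any such edge will do if no tight set contains $x$. Otherwise, let $W$ be an inclusionwise maximal tight set containing $x$. We claim that

\medskip
(1) every tight set $W'$ containing $x$ is a subset of $W$.

\medskip
Let $m$ be the number of edges between $W\cap W'$ and $V(H)-(W\cup W')$. The edge $e$ shows that $m\ge1$. If $W\cap W'$ is not $T$-odd, then $W-W'$ and $W'-W$ are both $T$-odd, and
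\[2k=|\partial(W)|+|\partial(W')|=|\partial(W-W')|+|\partial(W'-W)|+2m\ge2k+2,\]
which is impossible. So $W\cap W'$ is $T$-odd, and hence so is $W\cup W'$. By submodularity,
\[|\partial(W\cup W')|\le|\partial(W)|+|\partial(W')|-|\partial(W\cap W')|\le k.\]
Thus $W\cup W'$ is tight, and the maximality of $W$ yields (1).

Let $r$ be the number of edges between $z$ and $W$. Since $z\notin T$, the set $W\cup\{z\}$ is $T$-odd. So $k\le|\partial(W\cup\{z\})|=k+d(z)-2r$, which gives $r\le d(z)/2$. Hence some edge $e'$ joins $z$ to a vertex $y\notin W$. By (1), no tight set contains both $x$ and $y$, so $e$ and $e'$ are as required. \qed

\medskip
{\bf Proof of Theorem \ref{joins}.} We first arrange that the vertices of $T-\{s\}$ have degree exactly $k$. For each $t\in T-\{s\}$, add a new vertex $t'$, replace one edge between $t$ and $s$ by an edge $e_t$ between $t'$ and $s$, and add $k-1$ edges between $t$ and $t'$. Let $H_1$ be the resulting multigraph, let $N$ be the set of new vertices, and let $T_1=N\cup(T\cap\{s\})$. Then $|T_1|=|T|$ is even. Furthermore,

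\medskip
(1) $(H_1,T_1)$ is a $k$-graft.

\medskip
Indeed, each $t'$ has degree $k$, each $t\in T-\{s\}$ has the even degree $d_H(t)+k-2$, and all other degrees are unchanged. So (G1) holds. Let $W$ be $T_1$-odd. If $W$ separates some $t$ from $t'$, then $|\partial_{H_1}(W)|\ge k-1$, and hence $|\partial_{H_1}(W)|\ge k$ by \eqref{cutpar}. Otherwise $W-N$ is $T$-odd, and $|\partial_{H_1}(W)|=|\partial_H(W-N)|\ge k$. This proves (1).

Starting from $H_1$, apply Lemma \ref{split} as long as some vertex outside $N\cup\{s\}$ is not isolated. The process stops, because each step reduces the number of edges. Let $(H_2,T_1)$ be the final $k$-graft. Degrees never increase, and $\{t'\}$ is $T_1$-odd, so each $t'$ still has degree $k$. Only edges with an end outside $N\cup\{s\}$ are ever deleted, so each $e_t$ survives. Thus

\medskip
(2) in $H_2$, every vertex of $N$ has degree $k$ and is adjacent to $s$, and every vertex outside $N\cup\{s\}$ is isolated.

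\medskip
Let $G_0$ be the subgraph of $H_2$ induced by $N$. By (2), we have $\Delta(G_0)\le k-1$. Every $U\subseteq N$ of odd size is $T_1$-odd, so
\[2|E(U)|=k|U|-|\partial_{H_2}(U)|\le k(|U|-1).\]
Hence $\Gamma(G_0)\le k$, and $G_0$ has a proper $k$-coloring by Theorem \ref{GS}. At each $t'\in N$, the number of missing colors equals the number of edges between $t'$ and $s$. Assign the missing colors bijectively to these edges. In the resulting coloring of $H_2$, every color class has degree $1$ at each vertex of $N$ and degree $0$ outside $N\cup\{s\}$. Its degree at $s$ therefore has the parity of $|N|$, which is odd iff $s\in T_1$. So

\medskip
(3) $H_2$ has a $k$-coloring in which every color class is a $T_1$-join.

\medskip
Now undo the splittings in reverse order. If a splitting created an edge, give its color to both restored edges. If it created none, give both restored edges color $1$. In either case the parity of each color at each vertex is unchanged. Hence (3) holds for $H_1$ as well.

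Finally, for each $t\in T-\{s\}$, delete the edges between $t$ and $t'$ and identify these two vertices. This recovers $H$, together with a $k$-coloring. The degree of a color class at the identified vertex has the same parity as the sum of its degrees at $t$ and $t'$ in $H_1$, and this sum is odd. The degrees at all other vertices are unchanged. Therefore every color class is a $T$-join of $H$. \qed

\section{Applications}

\subsection{Proof of Theorem \ref{tf}}

We may assume that $E\ne\emptyset$. Let $k=\max\{\Delta_f^+(G),\lceil\Gamma_f(G)\rceil\}$ and $g\equiv0$. Then $k\ge1$ and $kg\le d\le kf$. Suppose $d(v)=kf(v)$ for some $v$ with $f(v)$ odd. Then $k=\Delta_f(G)$, and hence $\Delta^+_f(G)=k+1$, contrary to the choice of $k$. So no vertex is odd-tight.

Let $X$ and $Y$ be disjoint, with $f(X)$ odd. Every edge of $\partial(X)$ has an end in $Y$ or lies in $\partial(X\cup Y)$, so $d(Y)+|\partial(X\cup Y)|\ge|\partial(X)|$. The left-hand side of \eqref{cut} is therefore at least
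\[kf(X)-d(X)+|\partial(X)|=kf(X)-2|E(X)|,\]
with equality when $Y=\emptyset$. If $f(X)=1$, then $X$ is a single vertex and this number equals $k$. If $f(X)\ge3$, it is at least $k$ because $k\ge\Gamma_f(G)$. By Theorem \ref{main}, we get $\chi'_f(G)\le k$.

Since $\Delta_f^+(G)\le\Delta_f(G)+1$, Conjecture \ref{cNNS} follows. Now let $f\equiv t$. If $t$ divides $\Delta(G)$, then $\lceil(\Delta(G)+1)/t\rceil=\Delta_f(G)+1$. If not, then $\lceil(\Delta(G)+1)/t\rceil=\Delta_f(G)=\Delta_f^+(G)$. In both cases $\Delta^+_f(G)\le\lceil(\Delta(G)+1)/t\rceil$, which gives Conjecture \ref{cAAH}. \qed

\subsection{Proof of Theorem \ref{tGu}}

Let $k=\min\{\delta(G)-1,\lfloor\Phi(G)\rfloor\}$. We may assume that $k\ge1$. Put $g\equiv1$ and $f=2d$, so that the $(g,f)$-factors are precisely the edge covers. For every vertex $v$, we have $k<d(v)\le kf(v)$, and $f(v)$ is even. So the degree condition in (iii) holds, and no vertex is odd-tight.

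Let $X$ and $Y$ be disjoint, with $f(X)+g(Y)$ odd. Since $kf(v)-d(v)\ge d(v)>k$ for all $v$, inequality \eqref{cut} holds if $X\ne\emptyset$. If $X=\emptyset$, then $|Y|$ is odd, and the left-hand side of \eqref{cut} is
\[d(Y)-k|Y|+|\partial(Y)|=2(|E(Y)|+|\partial(Y)|)-k|Y|.\]
This is at least $k$, by $\delta(G)>k$ when $|Y|=1$ and by $\Phi(G)\ge k$ when $|Y|\ge3$. So Theorem \ref{main} partitions $E$ into $k$ edge covers. \qed

\subsection{Proof of Theorem \ref{teq}}

Let $g=\lfloor d/k\rfloor$ and $f=\lceil d/k\rceil$. Then $kg\le d\le kf$, and a vertex is odd-tight iff its degree is an odd multiple of $k$. So the first assertion is a special case of Theorem \ref{main}.

For the second, note that the inequality $|d(v)-jk|\ge\mu(v)$ holds trivially for $j=0$ as well. Note also that the hypothesis excludes degrees that are positive multiples of $k$. Given $X$ and $Y$ as in (iii), let $U=X\cup Y$, and let $a$ agree with $f$ on $X$ and with $g$ on $Y$. Since $a(U)$ is odd, some $v\in U$ has $a(v)\ge1$. Each $w\in U-\{v\}$ contributes $|ka(w)-d(w)|\ge\mu(w)$ to the left-hand side of \eqref{cut}, and this is at least the number of edges between $v$ and $w$. All other edges at $v$ lie in $\partial(U)$. Hence the left-hand side is at least $|ka(v)-d(v)|+d(v)\ge ka(v)\ge k$. \qed

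\subsection{Sharpness and Complexity}

Fix an odd integer $b\ge1$, and let $P$ be a bridgeless cubic graph. Obtain $G$ from $P$ by joining each vertex $v$ to its own new vertex by $3(b-1)$ parallel edges. Let $k=3$ and $g=f=d/3$. The common value of $g$ and $f$ is $b$ on $V(P)$ and $b-1$ on the new vertices, so the odd-tight vertices are exactly those of $P$.

If $f(X)+g(Y)$ is odd, then $X\cup Y$ contains an odd number of vertices of $P$. The number of edges of $P$ leaving this set is then odd, and it is not $1$. So (iii) holds. On the other hand, a $(g,f)$-coloring must use each color exactly $b-1$ times on each added bundle. Hence (i) holds iff $\chi'(P)=3$. Taking $P$ to be the Petersen graph, we see that (iii) does not imply (i) here. Moreover, deciding (i) on these instances is $NP$-hard by Holyer's theorem \cite{Ho}, since cubic graphs with a bridge are never properly $3$-colorable.

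Finally, we check that the proof of (iii)$\Rightarrow$(i) is algorithmic. If $k>|E|$, then (iii) forces $g\equiv0$ and $f(v)\ge1$ at every non-isolated vertex, so each edge can be given its own color. Let $k\le|E|$. As $c(v)\le d(v)$ for $v\in V_2$, the multigraphs $H$ and $H_1$ have $O(|V|)$ vertices and $O(k|V|+|E|)$ edges. A pair of edges as in Lemma \ref{split} can be found by trying all pairs and testing (G2) with the minimum odd cut algorithm of Padberg and Rao \cite{PR}. Each exchange in Lemmas \ref{smooth} and \ref{exact} decreases the nonnegative integer $\|\varphi\|$, which is at most $4|E(H)|^2$. The only remaining step is one proper coloring of $G_0$, and \cite[Theorem 1.1]{CHYZ} finds it in $O(|V(G_0)|^5|E(G_0)|^3)$ time.

\end{document}
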